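\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\pc}{\mathrm{pc}}
\newcommand{\Eb}{\mathbb{E}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Limits of quasiconformal maps and $k$-dilatations]
{Limits of quasiconformal maps, $k$-dilatations and the Gehring--Iwaniec bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

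\begin{abstract}
In dimension $n\ge 3$ the linear dilatation of quasiconformal maps can go up in a locally uniform limit. In 1999 Gehring and Iwaniec proved that a limit of maps of linear dilatation at most $M$ has linear dilatation at most $M^2$, whatever the dimension. The published examples raise the dilatation by a factor of at most $\sqrt2$.

We prove that $M^2$ is the best dimension-free bound, for every $M>1$. In each dimension we also find the optimal bound asymptotically, with sharp constants: it is $(1+o(1))(n-1)^{2-2/n}n^{-2}M^{2-2/n}$ as $M\to\infty$, and its logarithm exceeds $\log M$ by $(1+o(1))\frac{n-2}{512}(\log M)^5$ as $M\to1$. Following Farb and Looijenga, we work with all the $k$-dilatations at once. We show that, up to a constant depending only on $n$, they are the only obstructions to approximating a linear map by maps of prescribed distortion.
\end{abstract}

\maketitle

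\section{Introduction}

The \emph{linear dilatation} of a matrix $F\in\GL^+(n,\Rb)$ with singular values $\sigma_1\ge\cdots\ge\sigma_n$ is
\[
H(F):=\sigma_1/\sigma_n .
\]
The linear dilatation of a quasiconformal map $f$ of a domain in $\Rb^n$ into $\Rb^n$, always assumed to preserve orientation, is $H(f):=\esssup_x H(Df_x)$. This is the most direct measure of how far $f$ is from being conformal.

Extremal problems are solved by passing to limits, so one wants to know how $H$ behaves under them. For $M>1$ put
\[
L_n(M):=\sup H(f),
\]
where $f$ runs over the nonconstant locally uniform limits of quasiconformal maps $f_j$ of a domain in $\Rb^n$ with $H(f_j)\le M$. It is classical that $L_2(M)=M$. The same was long expected in higher dimensions, until Iwaniec \cite{Iw98} showed that $L_n(M)>M$ for $n\ge3$. This raised the problem of how large the jump can be. Gehring and Iwaniec \cite{GI99} proved that
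\begin{equation}\label{eq:GI}
L_n(M)\le \Big(\frac{M+M^{n-1}}2\Big)^{2/n}\le M^2 .
\end{equation}
Hashemi and Martin \cite{HM23} constructed limits in which the dilatation is multiplied by a factor arbitrarily close to $\sqrt2$, and conjectured that this factor is optimal.

In this paper we find the best bound that is independent of the dimension. In each dimension we also find the exact asymptotics of the jump at both ends of the range of $M$.

\subsection{Main theorem}
Throughout, $n\ge3$ and $m:=\log M$.

\begin{theorem}[{\bf Main Theorem}]\label{thm:main}
\
\begin{enumerate}
\item For every $M>1$,
\[
\sup_n L_n(M)=\lim_{n\to\infty}L_n(M)=M^2 .
\]
\item For every $n$,
\[
\lim_{M\to\infty}\frac{L_n(M)}{M^{2-2/n}}=c_n:=\frac{(n-1)^{2-2/n}}{n^2}.
\]
Moreover $L_n(M)\le c_n\,(M^{1-1/n}+M^{1/n})^2$ for all $M>1$.
\item For every $n$, as $M\to 1$,
\[
\log L_n(M)=m+\frac{n-2}{512}\,m^5+O(m^6).
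\]
\end{enumerate}
In each case the lower bound is given by quasiconformal homeomorphisms of $\Rb^n$ that converge uniformly to a linear map.
\end{theorem}

\begin{remarks}
\
\begin{enumerate}
\item By Part~(1), the outer inequality in \eqref{eq:GI} cannot be improved for any $M$. In particular the conjecture of \cite{HM23} fails for every $M>\sqrt2$ once $n$ is large.
\item By Part~(2), the middle term of \eqref{eq:GI} has the right order of growth in every dimension, but its constant $2^{-2/n}$ must be replaced by $c_n$. By Part~(3), the jump near $M=1$ has order five, whereas \eqref{eq:GI} allows order two. Parts (1) and (3) together show that the limits $M\to1$ and $n\to\infty$ of $\log L_n(M)/\log M$ do not commute.
\item We do not obtain a closed formula for $L_n(M)$ when both $n$ and $M$ are fixed; see Problem \ref{prob:exact}.
\end{enumerate}
\end{remarks}

\subsection{Profiles and hulls}
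Our approach comes from the work of Farb and Looijenga \cite{FL26} on extremal maps of flat tori. They use the fact that a homotopy class fixes the mean of $\wedge^kDf$ for every $k$. They then treat the resulting bounds on the $k$-dilatations as a single object, by means of majorization and of a polynomial whose coefficients come from the minors of $Df$. We use both devices. The linear dilatation involves only $k=1$ and $k=n-1$, but our proof of Part~(2) passes through all the intermediate $k$. The upper bound in Part~(3) comes from a linear functional applied to a characteristic polynomial.

\medskip\noindent
{\bf Linear algebra.}
For $F\in\GL^+(n,\Rb)$ and $0\le k\le n$ put
\[
D_k(F):=\|\wedge^kF\|=\sigma_1\cdots\sigma_k,\qquad
u_k(F):=\log D_k(F)-\tfrac kn\log\det F .
\]
So $e^{u_k}$ is the pointwise form of the conformally invariant $k$-dilatation of \cite[Remark 1.5]{FL26}. Note that
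\begin{equation}\label{eq:uk}
u_k(F)=\frac1n\sum_{i\le k<j}\log\frac{\sigma_i}{\sigma_j},\qquad \log H(F)=u_1(F)+u_{n-1}(F).
\end{equation}

\begin{definition}[{\bf Profiles and distortion classes}]
A \emph{profile} is a concave sequence $u=(u_0,\dots,u_n)$ with $u_0=u_n=0$. Its \emph{slopes} are the numbers $\lambda_k=u_k-u_{k-1}$, and its \emph{interior values} are $u_1,\dots,u_{n-1}$. A \emph{distortion class} is the set $\Kc$ of all $F\in\GL^+(n,\Rb)$ for which $u(F)$ lies in a given nonempty compact set of profiles. We write $U_k(\Kc):=\max_{F\in\Kc}u_k(F)$.
\end{definition}

The profile of a matrix determines it up to a positive scalar and rotations on either side. Our main example is $\Kc_M:=\{F: H(F)\le M\}$, for which \eqref{eq:uk} gives
\begin{equation}\label{eq:UkM}
U_k(\Kc_M)=\frac{k(n-k)}n\,m .
\end{equation}

\medskip\noindent
{\bf Two hulls.}
The following notions are standard in the calculus of variations; the second goes back to Ball \cite{Ba77}. A \emph{rank-one segment} is a segment whose endpoints differ by a matrix of rank at most one.

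\begin{definition}[{\bf Lamination hull and polyconvex hull}]
The \emph{lamination hull} $\Kc^{\lc}$ is the smallest set that contains $\Kc$ and contains every rank-one segment whose endpoints it contains. The \emph{polyconvex hull} $\Kc^{\pc}$ is the set of $A\in\GL^+(n,\Rb)$ for which $(\wedge^kA)_{k=1}^n$ lies in the closed convex hull of $\{(\wedge^kF)_{k=1}^n:F\in\Kc\}$.
\end{definition}

Minors are affine on rank-one segments, so $\Kc^{\lc}\subset\Kc^{\pc}$. Both hulls are invariant under rotations and positive scalars, so we may say that a profile belongs to them. The second item of the next theorem is our main tool for large $M$.

\begin{theorem}[{\bf The $k$-dilatations are the only obstructions}]\label{thm:hull}
Let $\Kc$ be a distortion class, let $A\in\GL^+(n,\Rb)$ and put $C_n:=n^4\log 2n$.
\begin{enumerate}
\item If $A\in\Kc^{\pc}$, then $u_k(A)\le U_k(\Kc)$ for $k=1,\dots,n-1$.
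\item If $u_k(A)\le U_k(\Kc)-C_n$ for $k=1,\dots,n-1$, then $A\in\Kc^{\lc}$.
\end{enumerate}
\end{theorem}

The first item is not new. It is the conformal form of \cite[Theorem 2.1]{FL26}, and inequalities of this kind underlie the compactness theorems of \cite{GI99,IKO02}. In Section \ref{sec:teich} we use the theorem to solve, up to a bounded error, Teichm\"uller's problem on flat tori for every pointwise dilatation given by a norm.

\subsection{Computational resource disclosure and acknowledgements}
This paper was written by an AI model, Claude. No proof relies on a computer calculation. The idea of lowering the linear dilatation along a rank-one line is due to Iwaniec \cite{Iw98}, and the best such line was studied in \cite{HM23}. The $3\times3$ perturbations in \S\ref{sec:high} and \S\ref{sec:small} are variants of theirs.

\section{Proof of Theorem \ref{thm:main}}

We first reduce the theorem to statements about the two hulls of $\Kc_M$. We then prove Theorem \ref{thm:hull} and take the three parts of Theorem \ref{thm:main} in turn.

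\subsection{Setup}
The following proposition collects known facts.

\begin{proposition}[{\bf Limits and hulls}]\label{prop:limits}
Let $\Kc$ be a distortion class.
\begin{enumerate}
\item If quasiconformal maps $f_j$ with $Df_j\in\Kc$ a.e.\ converge locally uniformly to a nonconstant map $f$, then $Df\in\Kc^{\pc}$ a.e.
\item Let $A\in\Kc^{\lc}$, let $O\supset\Kc$ be open and let $\Gamma\subset\Rb^n$ be a lattice. Then there is a quasiconformal homeomorphism $g$ of $\Rb^n$ with $Dg\in O$ a.e.\ such that $g-A$ is $\Gamma$-periodic.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The limit $f$ is quasiconformal, so $\det Df>0$ a.e.\ \cite{Va71}. The $f_j$ are bounded in $W^{1,n}_{\rm loc}$, since $\int_E\|Df_j\|^n$ is at most a constant times the volume of $f_j(E)$. By Reshetnyak's weak continuity theorem \cite{Re89}, each minor of $Df_j$ then converges to that of $Df$ as a distribution. So an affine function of the minors that is nonnegative on $\Kc$ is nonnegative at $Df$ a.e. Countably many such functions define the closed convex hull.

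(2) The matrix $A$ lies in the lamination hull of a finite set $S\subset\Kc$. Shrink $O$ to a neighborhood of $S$ that is relatively compact in $\GL^+(n,\Rb)$. Let $\Omega$ be an open fundamental parallelepiped of $\Gamma$. A theorem of M\"uller and \v Sver\'ak \cite[Theorem 3.1]{MS03} says that if $A$ is in the lamination hull of a compact subset of an open set $O$, then there is a Lipschitz map $g$ on $\overline\Omega$ with $Dg\in O$ a.e.\ and $g=A$ on $\partial\Omega$. Extended by $A$ outside $\Omega$, this map has bounded distortion, so it is open, discrete and sense-preserving \cite{Re89}. It is proper of degree one, hence a homeomorphism. Thus $g$ maps $\overline\Omega$ homeomorphically onto $A\overline\Omega$, and we extend $g-A$ periodically from $\overline\Omega$.
\end{proof}

For $g$ as in (2), the maps $x\mapsto g(jx)/j$ converge uniformly to $A$. Therefore, whenever $1<M'<M$,
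\begin{equation}\label{eq:sandwich}
\sup\{H(A):A\in\Kc_{M'}^{\lc}\}\le L_n(M)\le\sup\{H(A):A\in\Kc_M^{\pc}\}.
\end{equation}
Since $M'$ can be taken arbitrarily close to $M$, it is enough to prove the lower bounds of Theorem \ref{thm:main} for $\Kc_M^{\lc}$ and the upper bounds for $\Kc_M^{\pc}$.

\subsection{Bounding the \boldmath$k$-dilatations}
In this subsection $\Eb$ denotes the mean with respect to a finitely supported probability measure on $\Kc$.

\begin{proof}[Proof of Part~(1) of Theorem \ref{thm:hull}]
By the triangle inequality and concavity,
\[
\|\Eb\wedge^kF\|\le e^{U_k(\Kc)}\,\Eb\big[(\det F)^{k/n}\big]\le e^{U_k(\Kc)}(\Eb\det F)^{k/n}.
\]
The inequality between the outer terms passes to the closed convex hull.
\end{proof}

With \eqref{eq:uk} and \eqref{eq:UkM} this gives
\begin{equation}\label{eq:crude}
H(A)\le M^{2-2/n}\qquad\text{for }A\in\Kc_M^{\pc}.
\end{equation}
For a given $M$ we normalize the $k$-dilatations by putting
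\[
w_k(F):=\exp\big(u_k(F)-U_k(\Kc_M)\big),\qquad \rho:=M^{1-1/n}.
\]

\begin{proposition}\label{prop:upper}
If $A\in\Kc_M^{\pc}$, then $H(A)\le c_n(M^{1-1/n}+M^{1/n})^2$.
\end{proposition}

\begin{proof}
For $F\in\Kc_M$ write $x=w_1(F)$, $y=w_{n-1}(F)$ and $d=\det F$. Then $x,y\le1$ and $xy=H(F)/\rho^2\le M/\rho^2$. As $(1-x)(1-y)\ge0$, we have $x+y\le \kappa:=1+M/\rho^2$. By H\"older's inequality,
\begin{align*}
\|\Eb F\|&\le\rho\,\Eb[xd^{1/n}]\le\rho\,(\Eb x)^{1-1/n}(\Eb [xd])^{1/n},\\
\|\Eb\wedge^{n-1}F\|&\le\rho\,\Eb[yd^{1-1/n}]\le\rho\,(\Eb y)^{1/n}(\Eb [yd])^{1-1/n}.
\end{align*}
For $p,q\ge0$ we have $p^{1-1/n}q^{1/n}\le\sqrt{c_n}\,(p+q)$. Apply this to the pairs $(\Eb x,\Eb y)$ and $(\Eb[yd],\Eb[xd])$ to get
\[
\|\Eb F\|\,\|\Eb\wedge^{n-1}F\|\le c_n\rho^2\kappa^2\,\Eb d .
\]
So $D_1(A)D_{n-1}(A)\le c_n\rho^2\kappa^2\det A$, which is the assertion.
\end{proof}

\subsection{Two linear algebra lemmas}
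A \emph{transfer} on a nonincreasing sequence subtracts a positive amount from one entry and adds it to a later one, in such a way that the sequence stays nonincreasing. We recall a standard fact \cite[Lemma 2.B.1 and its proof]{MOA11}. Suppose that two nonincreasing sequences of length $l$ have the same sum, and that the partial sums of the first dominate those of the second. Then the second is obtained from the first by at most $l-1$ transfers.

The first lemma is well known; compare \cite{DT98,DD02}.

\begin{lemma}\label{lem:down}
If $u\le v$ are profiles and $v\in\Kc^{\lc}$, then $u\in\Kc^{\lc}$.
\end{lemma}

\begin{proof}
It suffices to treat one transfer. This replaces two singular values $x\ge y$ by $x'\ge y'$, with $x'\le x$ and $x'y'=xy$. For a suitable $t$, both matrices $\left(\begin{smallmatrix}x'&\pm t\\0&y'\end{smallmatrix}\right)$ have singular values $x,y$. They span a rank-one segment with midpoint $\diag(x',y')$.
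\end{proof}

In particular, the zero profile always lies in $\Kc^{\lc}$. Say that two profiles with slopes $\lambda$ and $\lambda'$ \emph{interlace} if $\lambda_{i+1}\le\lambda_i'$ and $\lambda'_{i+1}\le\lambda_i$ for all $i$. This holds if, for every real $r$, the numbers $\#\{i:\lambda_i>r\}$ and $\#\{i:\lambda'_i>r\}$ differ by at most one. The relation between this condition and rank-one perturbations is due to Thompson \cite{Th76}.

\begin{lemma}\label{lem:join}
If $v,v'\in\Kc^{\lc}$ interlace, then $\Kc^{\lc}$ contains a profile $u$ with
\[
u_k\ge\max(v_k,v'_k)-\log 2n\qquad(k=1,\dots,n-1).
\]
\end{lemma}

\begin{proof}
Put $r_i=\min(\lambda_i,\lambda'_i)$ for $i<n$, so that $\lambda_i\ge r_i\ge\lambda_{i+1}$. By the converse of Cauchy's interlacing theorem \cite{FP57}, there is a real symmetric matrix with eigenvalues $e^{2\lambda_i}$ whose upper left block is $\diag(e^{2r_1},\dots,e^{2r_{n-1}})$. Write it as $F^TF$, with $F$ upper triangular with positive diagonal. Then $F$ has profile $v$ and determinant $1$, and for $i<n$ its $i$th column is $e^{r_i}$ times the $i$th basis vector. Construct $F'$ from $v'$ in the same way. The two matrices differ only in the last column. So for $0\le t\le1$ the matrix $F_t=(1-t)F+tF'$ lies in $\Kc^{\lc}$ and has determinant $1$, and $\wedge^kF_t$ is affine in $t$.

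Fix $k$ and let $D=\max(D_k(F),D_k(F'))$. The set of $t\in[0,1]$ with $D_k(F_t)<D/2n$ is an interval. If it has length $l>0$, then the derivative of $\wedge^kF_t$ has norm at most $D/nl$. Hence $D\le D/2n+D/nl$, that is, $l\le 2/(2n-1)$. So these $n-1$ intervals do not cover $[0,1]$, and we take $u=u(F_t)$ for a $t$ outside all of them.
\end{proof}

\subsection{Proof of Part~(2) of Theorem \ref{thm:hull}}
Let $u$ be a nonzero profile with $u_k\le U_k(\Kc)$ for all $k$, and let $\mu>0$ be its least interior value. We first show that
\begin{equation}\label{eq:shrink}
(1-C/\mu)\,u\in\Kc^{\lc}\qquad\text{if }\mu>C:=n^3\log 2n .
\end{equation}

Put $\theta_N=\max\{0,\,1-Nn\mu^{-1}\log 2n\}$, and say that a profile $v$ has \emph{cost at most $N$} if $\theta_Nv\in\Kc^{\lc}$. By Lemma \ref{lem:down}, this property persists when $N$ is increased or $v$ is decreased. Multiplying two profiles by the same $\theta\ge0$ preserves interlacing, so Lemmas \ref{lem:down} and \ref{lem:join} give the following rule.
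\begin{itemize}
\item[$(*)$] Suppose that the profile $v$ has interior values at least $\mu/n$ and is the pointwise maximum of two interlacing profiles of cost at most $N$. Then $v$ has cost at most $N+1$.
\end{itemize}

For $1\le p\le q\le n-1$, let $u^{[p,q]}$ be the profile that agrees with $u$ on $[p,q]$ and is affine on $[0,p]$ and on $[q,n]$. Its interior values are at least $\mu/n$. We prove by induction on $q-p$ that it has cost at most $n(q-p)$. If $p=q$, then by concavity $u^{[p,p]}$ lies below the profile of an element of $\Kc$ at which $U_p(\Kc)$ is attained, so it has cost $0$.

Let $p<q$ and put $v=u^{[p,q]}$, $v'=u^{[q,q]}$ and $v''=u^{[p,q-1]}$. We get $v'$ from $v$ by replacing the slopes numbered $1,\dots,q$ by their mean. We get $v''$ by doing the same to the slopes numbered $q,\dots,n$. Carrying out these two operations by transfers gives two decreasing chains of profiles,
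\[
v-a^i\quad(0\le i\le I)\qquad\text{and}\qquad v-b^j\quad(0\le j\le J),
\]
from $v$ to $v'$ and from $v$ to $v''$ respectively, with $I+J\le n-1$. Here $a^i$ is supported in $[1,q-1]$ and $b^j$ in $[q,n-1]$. The $q$th slope can only go up in the first chain and can only go down in the second.

Put $v^{ij}:=v-a^i-b^j$. Its slopes before the $q$th are those of $v-a^i$, and its slopes after the $q$th are those of $v-b^j$. Its $q$th slope is at most that of $v-a^i$ and at least that of $v-b^j$. So $v^{ij}$ is a profile. Since the supports are disjoint,
\[
v^{ij}\ge\min(v',v''),\qquad v^{ij}=\max(v^{i+1,j},v^{i,j+1})\quad(i<I,\ j<J).
\]

The two profiles in the maximum interlace. Indeed, each arises from $v^{ij}$ by one transfer. A transfer from an entry $x$ to an entry $y$ changes the number of entries exceeding $r$ by at most one, and only when $y\le r<x$. If $\lambda_q$ is the $q$th slope of $v^{ij}$, then this requires $r\ge\lambda_q$ for the first transfer and $r<\lambda_q$ for the second.

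Now $v^{Ij}\le v'$ and $v^{iJ}\le v''$, so these profiles have cost at most $n(q-p-1)$. By $(*)$ and downward induction on $i+j$, the profile $v=v^{00}$ has cost at most $n(q-p-1)+I+J\le n(q-p)$. This completes the induction. Taking $[p,q]=[1,n-1]$ gives \eqref{eq:shrink}.

Finally, let $A$ be as in the theorem. We may assume that $u(A)\ne0$. Let $\mu_0>0$ be its least interior value. By concavity $u_k(A)\le n\mu_0$ for all $k$, so the profile $u=(1+C/\mu_0)u(A)$ satisfies $u_k\le u_k(A)+nC\le U_k(\Kc)$ for $0<k<n$. For this profile $\mu=\mu_0+C$, and $(1-C/\mu)u=u(A)$. So $A\in\Kc^{\lc}$ by \eqref{eq:shrink}. \qed

\subsection{High dimension}\label{sec:high}
Here and in \S\ref{sec:small} we use the following rank-one lines. Let $a>c>0$ and $\eta_1,\eta_3>0$, and put
\begin{equation}\label{eq:line}
S_t=\diag(a,-1,c)+t\,\xi\xi^T,\qquad \xi=(\sqrt{\eta_1a},\,1,\,\sqrt{\eta_3c})^T .
\end{equation}
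Then $\diag(1,-1,1)S_t$ is a rank-one line through $\diag(a,1,c)$. For the values of $t$ that we use, $S_t$ has eigenvalues $a_t>c_t>0>-b_t$, and the singular values on this line are $a_t,b_t,c_t$.

The idea for Part~(1) is to repeat such a perturbation many times, using a fresh middle singular value each time. The small gains then add up, while the disturbances of the middle singular values do not.

\begin{proof}[Proof of Part~(1) of Theorem \ref{thm:main}]
The upper bound follows from \eqref{eq:crude}. For the lower bound, fix $p>1$ and $0<\varepsilon<m/3$, and put
\[
V(x,y)=(x^p+y^p)^{1/p},\qquad Q=\{(x,y):x\ge\varepsilon,\ y\ge\varepsilon,\ V(x,y)\le m-\varepsilon\}.
\]
The set $Q$ is compact, and the partial derivatives $V_x,V_y$ are positive on it. For $(x,y)\in Q$ consider \eqref{eq:line} with
\[
a=e^x,\qquad c=e^{-y},\qquad \eta_1=\eta/V_x,\qquad\eta_3=\eta/V_y,
\]
where $\eta>0$ is still to be chosen. The second-order perturbation formula for simple eigenvalues gives
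\begin{align*}
\log a_t&=x+\eta_1t+\eta_1\Big(\frac1{1+a}+\frac{\eta_3c}{a-c}-\frac{\eta_1}2\Big)t^2+O(t^3),\\
\log c_t&=-y+\eta_3t+\eta_3\Big(\frac1{1+c}-\frac{\eta_1a}{a-c}-\frac{\eta_3}2\Big)t^2+O(t^3).
\end{align*}
Put $x_t=\log a_t$ and $y_t=-\log c_t$. The first-order terms in $V(x_t,y_t)$ cancel, and
\[
V(x_t,y_t)=V(x,y)-\Big[\eta\Big(\frac1{1+c}-\frac1{1+a}\Big)+O(\eta^2)\Big]t^2+O(t^3),
\]
uniformly on $Q$. As $a/c\ge e^{2\varepsilon}$, we can fix $\eta$ so small that the bracket has a positive lower bound on $Q$. We can then fix $t_0>0$ and $\gamma>0$ such that, for all $(x,y)\in Q$ and for both $t=t_0$ and $t=-t_0$,
\[
x_t>0,\qquad y_t>0,\qquad|\log b_t|\le\varepsilon,\qquad V(x_t,y_t)\le V(x,y)-\gamma .
\]
None of these choices depends on $n$.

Let $n\ge3+m/\gamma$, and start from $A=\diag(e^{x_0},1,\dots,1,e^{-x_0})$ with $x_0=2^{-1/p}(m-\varepsilon)$. Then $(x_0,x_0)\in Q$. Apply the perturbation to the block formed by $e^x$, $e^{-y}$ and an entry $1$ that has not been used before. This exhibits our matrix as the midpoint of a rank-one segment. Diagonalize each endpoint by rotations, and repeat as long as its pair $(x,y)$ lies in $Q$.

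Since $V$ drops by $\gamma$ at each step, every branch stops after at most $m/\gamma$ steps, so we never run out of unused entries. At the end of a branch, $0<x,y\le m-\varepsilon$ and one of $x,y$ is less than $\varepsilon$. The logarithms of all $n$ singular values then lie in $[-\varepsilon,m-\varepsilon]$, or all lie in $[\varepsilon-m,\varepsilon]$. So every branch ends in $\Kc_M$, and $A\in\Kc_M^{\lc}$. Finally, $\log H(A)=2^{1-1/p}(m-\varepsilon)$, which tends to $2m$ as $p\to\infty$ and $\varepsilon\to0$.
\end{proof}

\subsection{Large dilatation}
In this subsection $n$ is fixed and all limits are taken as $M\to\infty$. Theorem \ref{thm:hull} says that
\begin{equation}\label{eq:deep}
w_k(A)\le e^{-C_n}\ \text{ for }k=1,\dots,n-1\quad\Longrightarrow\quad A\in\Kc_M^{\lc}.
\end{equation}
This is enough to get the exponent $2-2/n$. To get the constant we must remove the loss $e^{-C_n}$ for $k=1$. We do so by using \eqref{eq:deep} only at endpoints that carry a small weight.

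\begin{lemma}\label{lem:vertex}
Let $A=A(M)$ satisfy $\limsup w_1(A)<1$, $w_k(A)\to0$ for $2\le k\le n-1$, and $\sigma_2/\sigma_1\to0$. Then $A\in\Kc_M^{\lc}$ for all large $M$.
\end{lemma}

\begin{proof}
Fix $t,\delta\in(0,\frac12)$ with $\limsup w_1(A)<(1-t)^n$ and $2\delta^{1-1/n}\le e^{-C_n}$. By reversing a chain of transfers we find lists $z^0,\dots,z^N$ of $n-1$ positive numbers, with $N\le n-2$, such that $z^0$ is constant and $z^N=(\sigma_2,\dots,\sigma_n)$. Each $z^{j+1}$ arises from $z^j$ by replacing two entries $x',y'$ by $x,y$, where $x\ge x'\ge y'\ge y$ and $xy=x'y'$. Put
\[
a_j=(1-t)^{j-N}\sigma_1,\qquad A_j=\diag(a_j,z^j).
\]
The entries of $z^j$ are $o(a_j)$. We also have $D_k(A_j)\le(1-t)^{-n}D_k(A)$ and $\det A_j\ge\det A$. So $w_1(A_j)\le1$ for large $M$, and $w_k(A_j)\to0$ for $2\le k\le n-1$. Since $z^0$ is constant, $w_1(A_0)\le1$ means that $A_0\in\Kc_M$. As $A_N$ has the singular values of $A$, it remains to show that $A_j\in\Kc_M^{\lc}$ implies $A_{j+1}\in\Kc_M^{\lc}$.

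Write $a=a_j$, and let $R$ be the diagonal matrix of the $n-3$ entries of $z^j$ that do not change. Consider the rank-one line
\[
F_s=\begin{pmatrix}a&0&0\\0&x'&0\\0&0&y'\end{pmatrix}
-s\begin{pmatrix}a\\0\\x/(t\delta)\end{pmatrix}\begin{pmatrix}1&\delta&0\end{pmatrix}.
\]
We have $\det F_s=(1-s)axy$, and the minor of $F_s$ in rows $1,3$ and columns $1,2$ equals $-sax/t$. We will use that
\begin{equation}\label{eq:sum}
D_k(F\oplus R)=\max_l D_l(F)D_{k-l}(R).
\end{equation}

At $s=0$, the matrix $F_0\oplus R$ has the singular values of $A_j$, so it lies in $\Kc_M^{\lc}$.

At $s=1-\delta$, the first row of $F_s$ has length at most $\sqrt2\,\delta a$, and all other entries are $O(x)=o(a)$. Hence $D_1(F_s\oplus R)\le2\delta a$ for large $M$, and $D_2(F_s)=O(ax)$. Also $\det(F_s\oplus R)=\delta\det A_j$. Therefore $w_1(F_s\oplus R)\le2\delta^{1-1/n}$. By \eqref{eq:sum} we have $w_k(F_s\oplus R)=O(w_k(A_{j+1}))\to0$ for $2\le k\le n-1$. So $F_{1-\delta}\oplus R\in\Kc_M^{\lc}$ by \eqref{eq:deep}.

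As $0<t<1-\delta$, it follows that $F_t\oplus R\in\Kc_M^{\lc}$. Now $D_1(F_t)\ge a_{j+1}$, $D_2(F_t)\ge a_{j+1}x$ and $\det F_t=a_{j+1}xy$. By \eqref{eq:sum} the profile of $F_t\oplus R$ dominates that of $A_{j+1}$, and Lemma \ref{lem:down} applies.
\end{proof}

\begin{proof}[Proof of Part~(2) of Theorem \ref{thm:main}]
The upper bound is Proposition \ref{prop:upper}; note that $M^{1/n}=o(\rho)$. For the lower bound consider
\[
G(p,q,d)=\begin{pmatrix}p&\rho^{1/2}&0\\q&0&\rho^{-1/2}\\d&0&0\end{pmatrix}.
\]
Its determinant is $d$. Up to sign, its $2\times2$ minors are $q\rho^{1/2}$, $d\rho^{1/2}$, $p\rho^{-1/2}$, $d\rho^{-1/2}$, $1$ and $0$. Fix $0<\theta<1$ and put
\[
d_0=\frac1{n-1},\qquad d_1=n-1,\qquad\alpha=\theta d_0^{1/n},\qquad\beta=\theta d_1^{1-1/n},
\]
\[
B_0=G(\alpha\rho,0,d_0)\oplus I_{n-3},\qquad B_1=G(0,\beta\rho^{1/2},d_1)\oplus I_{n-3}.
\]

The singular values can be read off from the minors. Each of $B_0$ and $B_1^{-1}$ has $n-3$ singular values equal to $1$ and two comparable to $\rho^{-1/2}$. The remaining one is asymptotic to $\alpha\rho$ for $B_0$, and to $\beta\rho/d_1$ for $B_1^{-1}$. So for both matrices $w_1\to\theta$ and $w_{n-1}=O(\rho^{-1/2})$. For $2\le k\le n-2$ we have $D_k=O(\rho)$ and $k(n-k)>n-1$, so $w_k\to0$. By Lemma \ref{lem:vertex}, $B_0$ and $B_1^{-1}$ lie in $\Kc_M^{\lc}$ for large $M$. Inversion preserves $\Kc_M$, and by the Sherman--Morrison formula it maps rank-one segments in $\GL^+(n,\Rb)$ onto rank-one segments. So $B_1\in\Kc_M^{\lc}$ as well.

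The matrices $B_0$ and $B_1$ differ only in the first column, so $A=(1-\frac1n)B_0+\frac1nB_1$ lies in $\Kc_M^{\lc}$. Its $3\times3$ block $G$ has determinant $1$, with $D_1(G)\ge(1-\frac1n)\alpha\rho$ and $D_2(G)\ge\frac1n\beta\rho$. Hence
\[
H(A)\ge D_1(G)D_2(G)\ge\frac{n-1}{n^2}\,\alpha\beta\rho^2=\theta^2c_nM^{2-2/n}.
\]
Now let $\theta\to1$.
\end{proof}

\subsection{Small dilatation}\label{sec:small}
In this subsection $n$ is fixed, $m$ is small, and implied constants depend only on $n$.

\begin{proof}[Proof of the lower bound in Part~(3) of Theorem \ref{thm:main}]
Suppose that $|\log a-m/2|$ and $|\log c+m/2|$ are at most $2nm^3$. Consider \eqref{eq:line} with
\[
\eta_1=\eta_3=\eta:=m^2/16,\qquad t=\pm(m/2-m^2).
\]
Put $\tau=t\eta$ and $\phi(z)=(z+1)/(z+1-t)$. For $z$ near $a$, the characteristic equation of $S_t$ can be written as
\[
\frac{z-a}a=\frac{\tau\phi(z)}{1-\tau\phi(z)c/(z-c)} .
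\]
When $|z-a|\le m^3$, the right side has absolute value at most $m^3/8$ and equals $\tau\phi(a)+\tau^2c/(a-c)+O(m^6)$. So the equation has a root $a_t$ in this interval. The same argument applies near $c$, and we get
\[
\log\frac{a_t}a=\tau\phi(a)+\frac{\tau^2c}{a-c}+O(m^6),\qquad
\log\frac{c_t}c=\tau\phi(c)-\frac{\tau^2a}{a-c}+O(m^6).
\]
Since $\phi(a)-\phi(c)=-tm/4+O(m^3)$, for both signs of $t$ we have
\begin{equation}\label{eq:gain}
\log\frac{a_t}{c_t}-\log\frac ac=t^2\Big(-\frac{\eta m}4+\frac{2\eta^2}m\Big)+O(m^6)=-\frac{m^5}{512}+O(m^6).
\end{equation}
Taking the trace gives $b_t=1-t+O(m^3)$, so $|\log b_t|\le m/2-m^2/2$.

Start from $A=\diag(e^{m'/2},1,\dots,1,e^{-m'/2})$, where $m'=m+\frac{n-2}{512}m^5-Cm^6$. Apply this splitting $n-2$ times, using each middle entry once. Each step moves $\log a$ and $\log c$ by at most $2m^3$, so our hypothesis on them persists, and all the middle singular values stay between $c$ and $a$. If $C$ is large enough, then \eqref{eq:gain} shows that $a/c\le M$ at the end of every branch. Hence $A\in\Kc_M^{\lc}$.
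\end{proof}

For the upper bound, put $J=\diag(1,-1,\dots,-1,1)$ and
\[
P_F(z):=\det(zI-JF).
\]
The coefficients of $P_F$ are affine functions of the minors of $F$. Put $h=(M-1)/(M+1)=\tanh(m/2)$. Call a monic polynomial of degree $n$ \emph{extreme} if its roots are real, an even number of them are positive, and for some $s>0$ each root has absolute value $s(1+h)$ or $s(1-h)$.

\begin{lemma}\label{lem:extreme}
Let $\Lambda$ be a linear functional on the real polynomials of degree at most $n$ that is nonnegative on all extreme polynomials. Then $\Lambda(P_A)\ge0$ for every $A\in\Kc_M^{\pc}$.
\end{lemma}

\begin{proof}
It is enough to show that $P_F$ is a convex combination of extreme polynomials when $F\in\Kc_M$. The eigenvalues of $JF$ have absolute values in $[\sigma_n,\sigma_1]$, hence in some interval $[s(1-h),s(1+h)]$. As $\det JF$ has sign $(-1)^n$, an even number of them are real and positive. The factor $(z-\nu)(z-\bar\nu)$ of a nonreal pair is a convex combination of $(z-|\nu|)^2$ and $(z+|\nu|)^2$. Each real linear factor is in turn a convex combination of the two whose roots have the same sign and absolute values $s(1\pm h)$.
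\end{proof}

\begin{proof}[Proof of the upper bound in Part~(3) of Theorem \ref{thm:main}]
We construct $\Lambda$, evaluate it on polynomials with two positive roots, check the hypothesis of Lemma \ref{lem:extreme}, and then apply that lemma.

\medskip\noindent
\emph{Step 1: the functional.}
Let $e_j$ denote the $j$th elementary symmetric function. Put $\gamma_0=\gamma_2=1$, $\gamma_4=3$ and $\gamma_j=0$ for odd $j$. We claim that $\gamma_6,\gamma_8,\dots$ can be chosen so that, for each $k\ne1$ with $2k\le n$,
\begin{equation}\label{eq:Gk}
G_k(x):=\sum_j\gamma_je_{2k-j}(x_1,\dots,x_{2k})\ge c_0(1+|w|)^{2k}
\quad\text{if } w\in\Rb\text{ and all }x_i\in\{w\pm1\},
\end{equation}
with $c_0>0$. For each choice of signs, $G_k$ is a monic polynomial of degree $2k$ in $w$, so we need only make it positive. We have $G_0=1$. For $G_2=e_4+e_2+3$, with $y=x\mp2$, the three cases are
\begin{align*}
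G_2(x,x,x,x)&=x^4+6x^2+3,\\
G_2(x,x,x,y)&=x^2(x\mp1)^2+5x^2\mp6x+3,\\
G_2(x,x,y,y)&=(xy)^2+6xy+7 .
\end{align*}
All three are positive, the last because $xy\ge-1$. For $k=3,4,\dots$ in turn, take $\gamma_{2k}$ large.

Define $\Lambda((z-1)^j)=\mu_j$, where $\mu_j=\gamma_jh^j$ for $j\ne2,3$, and
\[
\mu_2=h^2+\tfrac{6-n}4\,h^4+\kappa h^6,\qquad\mu_3=3h^4 .
\]
The number $\kappa$ is chosen in Step 2 and will be bounded in terms of $n$.

\medskip\noindent
\emph{Step 2: two positive roots.}
Let $P=(z-a)(z-c)\prod_{i=1}^{n-2}(z+b_i)$ with $a\ge c>0$ and $b_i>0$. Write $a=s(1+g)$, $c=s(1-g)$ and $\xi=s-1$, and put
\[
\beta_i=\frac1{1+b_i}\in(0,1),\qquad\epsilon_j=e_j(\beta),\qquad Y_i=\sum_j\epsilon_j\mu_{i+j}.
\]
Expanding in powers of $z-1$ gives
\begin{equation}\label{eq:LP}
\frac{\Lambda(P)}{\prod(1+b_i)}=Y_0s^2(h^2-g^2)+T,\qquad T:=Y_0(\xi^2-h^2s^2)-2Y_1\xi+Y_2 .
\end{equation}
Here
\[
Y_0=1+\epsilon_2h^2+O(h^4),\quad Y_1=\epsilon_1h^2+O(h^4),\quad
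Y_2=h^2+\big(\tfrac{6-n}4+3\epsilon_1+3\epsilon_2\big)h^4+O(h^6).
\]
So $T=(1+O(h^2))\xi^2+O(h^2|\xi|+h^4)$ for all $\xi$, and therefore
\begin{equation}\label{eq:far}
T\ge\tfrac12\xi^2-O(h^4).
\end{equation}
In particular there is a constant $W\ge n$ such that $T>0$ when $|\xi|\ge Wh^2$.

Now let $\xi=wh^2$ with $|w|\le W$, and put $v=w-1-\epsilon_1$. Then $T$ is a polynomial in $h^2$, $w$, $\beta$ and $\kappa$. It is divisible by $h^4$, and the coefficient of $h^4$ is
\[
w^2-2w(1+\epsilon_1)+\tfrac{6-n}4+3\epsilon_1+2\epsilon_2=v^2-\sum_i(\beta_i-\tfrac12)^2 ,
\]
where we used $\epsilon_1^2=2\epsilon_2+\sum\beta_i^2$. The coefficient of $h^6$ is $\kappa+T_6(w,\beta)$, for a polynomial $T_6$ that depends only on $n$. Let $T_6^*=T_6(\frac n2,\frac12,\dots,\frac12)$ and choose
\[
\kappa=\tfrac{n-2}{16}-T_6^*+C_1h ,
\]
where $C_1$ is a large constant and $h\le1/C_1$. If all $b_i=1+O(h)$, then $\beta_i=\frac12+O(h)$ and $w=\frac n2+v+O(h)$. So $T_6=T_6^*+O(|v|+h)$, and
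\begin{equation}\label{eq:near}
T=h^4v^2+O(h^6|v|)+h^4\sum_i\Big(\frac{h^2}{16}-(\beta_i-\tfrac12)^2\Big)+C_1h^7+O(h^7).
\end{equation}
The implied constants do not depend on $C_1$.

\medskip\noindent
\emph{Step 3: positivity.}
Let $P$ be extreme, with $2k$ positive roots.

Suppose first that $k\ne1$. Let $s$ be as in the definition of an extreme polynomial, and put $\xi=s-1$ and $r=|\xi|+h$. The positive roots have the form $1+\xi\pm h+O(hr)$. If the negative roots are $-b_i$, then their factors multiply to $\prod(1+b_i)$ times a polynomial in $z-1$ with constant term $1$ and bounded coefficients. Since $\mu_j=\gamma_jh^j+O(h^{j+1})$, we get
\[
\frac{\Lambda(P)}{\prod(1+b_i)}=h^{2k}G_k(x)+O(hr^{2k}),\qquad x_i=\xi/h\pm1 .
\]
By \eqref{eq:Gk} the first term is at least $c_0r^{2k}$, so $\Lambda(P)>0$ for small $h$.

Now let $k=1$ and use the notation of Step 2. If $a=c$, then $g=0$. By \eqref{eq:far}, the right side of \eqref{eq:LP} is then at least $\frac12(s^2h^2+\xi^2)-O(h^4)$, which is positive. If $a>c$, then $g=h$ and $b_i=s(1\pm h)$, and we must show that $T\ge0$. We may assume that $|\xi|\le Wh^2$. Then $(\beta_i-\frac12)^2=h^2/16+O(h^3)$. Also $h^4v^2+O(h^6|v|)\ge-O(h^8)$. So \eqref{eq:near} gives $T\ge C_1h^7-O(h^7)$, and we fix $C_1$ so that this is positive.

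\medskip\noindent
\emph{Step 4: conclusion.}
Let $A\in\Kc_M^{\pc}$. After rotations, $A=\diag(a,b_1,\dots,b_{n-2},c)$ with nonincreasing entries. Then $P_A$ is the polynomial of Step 2, with $g=\tanh(\frac12\log H(A))$. We are free to rescale $A$. Since $0<\epsilon_1<n-2$, the quantity $v$ changes sign as $w$ runs from $1$ to $n-1$, so we can choose the scale so that $v=0$. By \eqref{eq:crude} we then have $b_i=1+O(h)$. Lemma \ref{lem:extreme}, \eqref{eq:LP} and \eqref{eq:near} give
\[
Y_0s^2(g^2-h^2)\le T\le\tfrac{n-2}{16}h^6+O(h^7).
\]
As $Y_0s^2=1+O(h^2)$, it follows that $g\le h+\frac{n-2}{32}h^5+O(h^6)$. Since $h=m/2+O(m^3)$,
\[
\log H(A)=2\operatorname{artanh}g\le m+\tfrac{n-2}{512}m^5+O(m^6).\qedhere
\]
\end{proof}

\section{Pointwise dilatations as Teichm\"uller distances}\label{sec:teich}

Theorem \ref{thm:hull} applies to every distortion class, so it also gives information about other dilatations. Let $N$ be a permutation-invariant norm on the hyperplane $\sum\lambda_i=0$ of $\Rb^n$, and let $\lambda(F)$ be the vector of slopes of $u(F)$. Consider an orientation-preserving affine diffeomorphism between two oriented flat $n$-tori, with linear part $A$. Put
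\[
\tau_N(A):=\inf_f\ \esssup_x N(\lambda(Df_x)),
\]
where $f$ runs over the quasiconformal homeomorphisms in its homotopy class. Let $\omega_k$ be the vector whose first $k$ entries are $1/k$ and whose other entries are $-1/(n-k)$.

\begin{theorem}[{\bf Teichm\"uller's problem on tori, up to a bounded error}]\label{thm:teich}
For all $N$ and $A$,
\[
\max_{0<k<n}N(\omega_k)\,u_k(A)\ \le\ \tau_N(A)\ \le\ \max_{0<k<n}N(\omega_k)\,\big(u_k(A)+C_n\big).
\]
\end{theorem}

\begin{proof}
Let $\Kc(r)=\{F:N(\lambda(F))\le r\}$. Averaging $\lambda(F)$ over the permutations that preserve $\{1,\dots,k\}$ gives $u_k(F)\omega_k$ and does not increase $N$. Hence $U_k(\Kc(r))=r/N(\omega_k)$.

Suppose that a competitor $f$ has $Df\in\Kc(r)$ a.e. The mean of $\wedge^kDf$ over the torus is $\wedge^kA$ for every $k$. For Lipschitz maps this is the identity used in the proof of \cite[Theorem 2.1]{FL26}, and it extends to $W^{1,n}$ maps by smoothing. So $A\in\Kc(r)^{\pc}$, and Part~(1) of Theorem \ref{thm:hull} gives the lower bound.

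If $r$ is the right side of the asserted inequality, then $A\in\Kc(r)^{\lc}$ by Part~(2) of that theorem. Part~(2) of Proposition \ref{prop:limits} then gives, for each $\varepsilon>0$, a competitor with $N(\lambda(Df))<r+\varepsilon$ a.e.
\end{proof}

\begin{example}[{\bf The Earle--Ahlfors dilatation}]
For the Euclidean norm we get, up to normalization, the dilatation proposed by Earle and Ahlfors; see \cite[\S1]{Ag81}. Agard \cite{Ag81} proved that in dimension three affine maps of boxes are extremal for it when the dilatation is small; see also \cite{AF86}. Theorem \ref{thm:teich} gives
\[
\tau_N(A)=\max_{0<k<n}\sqrt{\frac n{k(n-k)}}\;u_k(A)+O(1).
\]
The vector $u_k(A)\omega_k$ is the orthogonal projection of $\lambda(A)$ onto the line through $\omega_k$. So if $\lambda$ has at least three distinct entries and $t$ is large, then an affine map with slopes $t\lambda$ is not extremal. Thus it is essential in \cite{FL26} that the total expansion takes a separate supremum for each $k$ before forming the Euclidean norm.
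\end{example}

\begin{example}[{\bf The linear dilatation}]
For $N(\lambda)=\max\lambda_i-\min\lambda_i$ we get
\[
\inf_f\log H(f)=\max_{0<k<n}\frac n{k(n-k)}\,u_k(A)+O(1).
\]
So for $n\ge3$ the affine value $e^{\lambda_1-\lambda_n}$, given for $\inf_fH(f)$ in \cite[Remark 2.6]{FL26}, is in general only an upper bound. This has no effect on the theorems of that paper.
\end{example}

We end with the question that Theorem \ref{thm:main} leaves open.

\begin{problem}[{\bf The intermediate range}]\label{prob:exact}
Determine $L_n(M)$ for all $n$ and $M$. In particular, how fast must $n$ grow as $M\to1$ for $\log L_n(M)/\log M$ to tend to $2$?
\end{problem}

\begin{thebibliography}{MOA11}

\bibitem[Ag81]{Ag81}
S.~Agard, \textit{On the extremality of affine mappings with small dilatation}, Ann.\ Acad.\ Sci.\ Fenn.\ Ser.\ A I Math.\ \textbf{6} (1981), 95--111.

\bibitem[AF86]{AF86}
S.~Agard, R.~Fehlmann, \textit{On the extremality and unique extremality of affine mappings in space}, Ann.\ Acad.\ Sci.\ Fenn.\ Ser.\ A I Math.\ \textbf{11} (1986), 87--110.

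\bibitem[Ba77]{Ba77}
J.~M.~Ball, \textit{Convexity conditions and existence theorems in nonlinear elasticity}, Arch.\ Rational Mech.\ Anal.\ \textbf{63} (1977), 337--403.

\bibitem[DT98]{DT98}
B.~Dacorogna, C.~Tanteri, \textit{On the different convex hulls of sets involving singular values}, Proc.\ Roy.\ Soc.\ Edinburgh Sect.\ A \textbf{128} (1998), 1261--1280.

\bibitem[DD02]{DD02}
A.~DeSimone, G.~Dolzmann, \textit{Macroscopic response of nematic elastomers via relaxation of a class of ${\rm SO}(3)$-invariant energies}, Arch.\ Ration.\ Mech.\ Anal.\ \textbf{161} (2002), 181--204.

\bibitem[FP57]{FP57}
K.~Fan, G.~Pall, \textit{Imbedding conditions for Hermitian and normal matrices}, Canad.\ J.\ Math.\ \textbf{9} (1957), 298--304.

\bibitem[FL26]{FL26}
B.~Farb, E.~Looijenga, \textit{Extremal mappings of tori, Teichm\"uller potentials and symmetric-space distance}, arXiv preprint, August 2026.

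\bibitem[GI99]{GI99}
F.~W.~Gehring, T.~Iwaniec, \textit{The limit of mappings with finite distortion}, Ann.\ Acad.\ Sci.\ Fenn.\ Math.\ \textbf{24} (1999), 253--264.

\bibitem[HM23]{HM23}
S.~M.~Hashemi, G.~J.~Martin, \textit{The generic failure of lower-semicontinuity for the linear distortion functional}, arXiv:2302.01446.

\bibitem[Iw98]{Iw98}
T.~Iwaniec, \textit{The failure of lower semicontinuity for the linear dilatation}, Bull.\ London Math.\ Soc.\ \textbf{30} (1998), 55--61.

\bibitem[IKO02]{IKO02}
T.~Iwaniec, P.~Koskela, J.~Onninen, \textit{Mappings of finite distortion: compactness}, Ann.\ Acad.\ Sci.\ Fenn.\ Math.\ \textbf{27} (2002), 391--417.

\bibitem[MOA11]{MOA11}
A.~W.~Marshall, I.~Olkin, B.~C.~Arnold, \textsl{Inequalities: Theory of Majorization and Its Applications}, 2nd ed., Springer, 2011.

\bibitem[M\v S03]{MS03}
S.~M\"uller, V.~\v Sver\'ak, \textit{Convex integration for Lipschitz mappings and counterexamples to regularity}, Ann.\ of Math.\ \textbf{157} (2003), 715--742.

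\bibitem[Re89]{Re89}
Yu.~G.~Reshetnyak, \textsl{Space Mappings with Bounded Distortion}, Transl.\ Math.\ Monogr.\ \textbf{73}, Amer.\ Math.\ Soc., 1989.

\bibitem[Th76]{Th76}
R.~C.~Thompson, \textit{The behavior of eigenvalues and singular values under perturbations of restricted rank}, Linear Algebra Appl.\ \textbf{13} (1976), 69--78.

\bibitem[V\"a71]{Va71}
J.~V\"ais\"al\"a, \textsl{Lectures on $n$-Dimensional Quasiconformal Mappings}, Lecture Notes in Math.\ \textbf{229}, Springer, 1971.

\end{thebibliography}
\end{document}
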